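\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,a4}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\eps}{\varepsilon}

\title{\vspace{-0.7cm} A short proof of the reconstruction threshold\\ for random jigsaw puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colour the edges of an $n \times n$ grid independently and uniformly with $q$ colours, and cut the grid into $n^2$ square pieces. Nenadov, Pfister and Steger, and independently Bordenave, Feige and Mossel, proved that with high probability the resulting puzzle has several solutions if $q = o(n)$, and only one if $q \ge n^{1+\eps}$. We give a short proof of this theorem. It shows, by a pigeonhole argument, that a wrong solution yields a bounded set of edges which lie in few clusters and carry few colours. One union bound excludes all such sets.
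\end{abstract}

\section{Introduction}

The \emph{random jigsaw puzzle} of Mossel and Ross \cite{MR} is made in three steps.
\begin{enumerate}[1.]
\item Draw an $n \times n$ grid on a square board.
\item Give every unit segment of the grid, including those on the border, one of $q$ colours, independently and uniformly at random.
\item Cut along the grid lines. This leaves $n^2$ \emph{pieces}, each with four coloured sides.
\end{enumerate}
To solve the puzzle, one has to put all pieces back on the board so that sides which touch agree in colour. Pieces may be rotated but not turned over. They also carry a picture, so that exchanging two pieces, or rotating one, counts as a change even if the colours do not show it. The question is how many colours are needed before, with high probability (w.h.p., that is, with probability tending to $1$ as $n \to \infty$), the colours force the right picture.

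Mossel and Ross proved that $q = \omega(n^2)$ colours are enough and that $q = o(n^{2/3})$ are not, and conjectured that there is a critical exponent. Nenadov, Pfister and Steger \cite{NPS} showed that it exists and equals $1$. Bordenave, Feige and Mossel \cite{BFM} did so independently, working mainly in the model without rotations.

\begin{theorem}[\cite{BFM,NPS}] \label{thm:main}
Fix $\eps > 0$. If $q \ge n^{1+\eps}$, then w.h.p.\ the only solutions of the random jigsaw puzzle are the four rotations of the original arrangement. If $q = o(n)$, then w.h.p.\ there are others.
\end{theorem}

The difficulty lies in the first statement. The proof in \cite{NPS} excludes five types of local configuration, each by its own estimate, and combines them by studying the corners, holes and indentations of correctly assembled regions. The proof in \cite{BFM} uses an isoperimetric inequality for partitions of a square window, distinguishes four cases according to the number and sizes of the parts, and then assembles the border by a separate algorithm. Later, Martinsson \cite{Mar} proved that $q = \omega(n)$ suffices, and Balister, Bollob\'as and Narayanan \cite{BBN} proved that, without rotations, the pieces determine the colouring once $q \ge Cn$. These sharper results require an enumeration of contours as well as isoperimetric estimates.

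We give a self-contained proof of Theorem \ref{thm:main} that does not examine the shapes or sizes of correctly assembled regions at all. The main point is not to fix the size of the window in advance. We let a window grow around a wrongly joined pair of pieces, and stop when its outermost layer accounts for only a small fraction of the errors inside it. That layer can then be handled by a trivial bound. The same argument, applied a second time, deals with the border of the board.

Several ingredients come from the earlier proofs. Both \cite{BFM} and \cite{NPS} apply the first moment method to structures of bounded size, which they count by their components in the original grid. Gaining a factor $q^{-1/2}$ for each edge involved is the constraint graph bound of \cite{BFM}, in the form given in \cite[Section 4.1]{BBN}. Settling the interior first follows \cite{BFM}, and the observation that only $O(n)$ positions then remain to be counted is used for the indentations in \cite{NPS}. The stopping rule is the standard ball-growing argument, which produces F{\o}lner sets in groups of subexponential growth and is also common in graph decomposition (see, e.g., \cite{Awe}). Our contribution is to notice that this rule, together with the four paths in Figure \ref{fig:paths}, replaces the isoperimetry and the case analysis.

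\section{Notation and preliminaries}

The board is the square $[0,n]^2$, where $n$ is large, and $G$ denotes the original arrangement of the pieces on it. Let $E_G$ be the set of the $2n(n+1)$ unit segments of the grid, which we call the \emph{edges of $G$}. These are the objects that are coloured at random. All distances are taken in the maximum norm, and distances to or from an edge are measured at its midpoint.

A \emph{reconstruction} $H$ puts one piece into each cell of the board, in any of its four orientations. For a piece $v$, let $\tau_v$ be the rigid motion of the plane that returns $v$ from its position and orientation in $H$ to its position and orientation in $G$. It is a rotation by a multiple of $90^\circ$ followed by a translation, so it preserves distances. We call $H$ \emph{trivial} if all the $\tau_v$ are equal, that is, if $H$ is $G$ rotated as a whole.

An \emph{edge of $H$} is a unit segment $f$ shared by two pieces $u$ and $v$ that are adjacent in $H$; we write $f = uv$. The two sides that meet at $f$ come from the edges $\tau_u(f)$ and $\tau_v(f)$ of $G$, which we call the \emph{sources} of $f$. The reconstruction is \emph{valid} if, for each of its edges, the two sources have the same colour. Thus we have to prove the following.

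\begin{theorem*}[Theorem \ref{thm:main} restated]
Fix $\eps > 0$. If $q \ge n^{1+\eps}$, then w.h.p.\ every valid reconstruction is trivial. If $q = o(n)$, then w.h.p.\ some valid reconstruction is not trivial.
\end{theorem*}

As in \cite{NPS}, we distinguish two kinds of edges of $H$. An edge is \emph{original} if its two sources coincide, and \emph{new} otherwise. The next lemma says that sources of new edges come in groups of at least four, or at least two near the border.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (-0.5,-0.5) rectangle (1.5,0.5);
\foreach \x in {-1,0,1,2}{
  \foreach \y in {-1,0,1,2}{
    \draw[gray] (\x-0.5,\y-0.5) rectangle (\x+0.5,\y+0.5);
  }
}
\draw[very thick] (0,0) -- (1,0);
\draw[very thick] (0,0) -- (0,1) -- (1,1) -- (1,0);
\draw[very thick] (0,0) -- (0,-1) -- (1,-1) -- (1,0);
\draw[very thick] (0,0) -- (-1,0) -- (-1,2) -- (2,2) -- (2,0) -- (1,0);
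\fill (0,0) circle (0.08);
\fill (1,0) circle (0.08);
\node at (-0.25,-0.25) {$u$};
\node at (1.25,-0.25) {$v$};
\end{tikzpicture}
\end{center}
\caption{Four paths from $u$ to $v$, no two of which cross the same edge}
\label{fig:paths}
\end{figure}

\begin{lemma} \label{lem:paths}
Every reconstruction $H$ has the following properties.
\begin{enumerate}[(i)]
\item An edge $uv$ is original if and only if $\tau_u = \tau_v$.
\item Let $e$ be a source of a new edge $f$. Then at least two edges of $G$ within distance $2$ of $e$ (counting $e$ itself) are sources of new edges within distance $2$ of $f$. If $f$ has distance at least $3$ from the border, then there are at least four such edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): If $\tau_u = \tau_v$, the sources coincide. Conversely, if they coincide, then $\tau_u^{-1}\tau_v$ maps the segment $uv$ to itself, so it is the identity or the half-turn about the midpoint of $uv$. The half-turn is impossible, as $u$ and $v$ would then come from the same cell of $G$.

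(ii): Write $f = uv$ with $e = \tau_u(f)$, and take coordinates in which $u$ and $v$ have centres $(0,0)$ and $(1,0)$ in $H$. Figure \ref{fig:paths} shows four paths from $u$ to $v$: the direct one, the two that turn at $(0,\pm1)$ and $(1,\pm1)$, and the one that turns at $(-1,0)$, $(-1,2)$, $(2,2)$ and $(2,0)$. They stay within distance $2$ of $f$, and no two of them cross the same edge. At least two of the first three lie on the board, and all four do if $f$ has distance at least $3$ from the border.

Since $\tau_u \ne \tau_v$, part (i) shows that each path on the board crosses a new edge. Let $f'$ be the first one on the path, and $w$ the piece just before it. Then $\tau_w = \tau_u$ by (i), so $\tau_u(f')$ is a source of $f'$. As $\tau_u$ preserves distances, the edges $\tau_u(f')$ obtained from different paths are distinct and lie within distance $2$ of $\tau_u(f) = e$.
\end{proof}

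\section{Proof of Theorem \ref{thm:main}, $q = o(n)$}

This half is the birthday argument of \cite{BFM,NPS}. View $G$ as a chessboard with $N = \lceil n^2/2 \rceil$ black cells. No edge borders two black cells, so the quadruples of colours (top, right, bottom, left) of the pieces on these cells are independent and uniform among $q^4$ possibilities. If the first $k$ quadruples are distinct, the next one differs from all of them with probability $1 - k/q^4 \le \exp(-k/q^4)$. Hence all $N$ are distinct with probability at most
$$
\exp\left( - \frac{N(N-1)}{2q^4} \right) = o(1).
$$
So w.h.p.\ two pieces have the same quadruple, and exchanging them gives a valid reconstruction. It is not trivial, because $\tau_v$ is the identity for some pieces but not for all. \qed

\section{Proof of Theorem \ref{thm:main}, $q \ge n^{1+\eps}$}

The obstruction in the previous section consists of eight edges which carry at most four colours and lie in two groups. There are $O(n^4)$ ways to place the groups, and the colours coincide with probability $O(q^{-4})$, so this obstruction disappears when $q$ is much larger than $n$. The same calculation applies to $s$ edges which carry at most $s/2$ colours and lie in about $s/4$ groups, or in about $s/2$ groups if each group has only $O(n)$ possible positions. We shall find such a set of edges from any non-trivial valid reconstruction.

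Put $\delta = \eps/8$, fix a positive integer $J$ with $(1+\delta)^J > (8J+1)^2$, and let
$$
K = 2(8J+1)^2, \qquad D = 2J+3.
$$
These constants depend only on $\eps$. The \emph{clusters} of a set $S \subseteq E_G$ are the components of the graph on $S$ in which two elements are joined if their distance is at most $2$. For $d \in \{1,2\}$, we call $S$ a \emph{$d$-witness} if
\begin{enumerate}[(a)]
\item $2 \le |S| \le K$,
\item at most $|S|/2$ colours appear on $S$, and
\item $S$ has at most $\left(\frac{1}{2d} + \delta\right)|S|$ clusters.
\end{enumerate}
We use $d = 2$ for the interior of the board and $d = 1$ for its border. The first of the next two propositions shows that witnesses are unlikely. The second, which is deterministic, shows that a new edge produces one.

\begin{proposition} \label{prop:unlikely}
Let $d \in \{1,2\}$, and let $Z \subseteq E_G$ be a set of $O(n^d)$ edges that does not depend on the colouring. Then w.h.p.\ no subset of $Z$ is a $d$-witness.
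\end{proposition}

\begin{proof}
Fix $s$ with $2 \le s \le K$. There are $O(n^{dt})$ subsets of $Z$ with $s$ elements and $t$ clusters: once we have chosen one edge from each cluster, every other edge lies within distance $2K$ of a chosen one, which leaves $O(1)$ possibilities. Thus $O(n^{s/2 + d\delta s})$ subsets of size $s$ satisfy (c).

A colouring of $s$ edges with at most $s/2$ colours can be described by a list of $\lfloor s/2 \rfloor$ colours and, for each edge, a position in the list. So a given set of size $s$ satisfies (b) with probability at most $q^{s/2} s^s / q^s = O(q^{-s/2})$. Since $d\delta \le \eps/4$, the expected number of $d$-witnesses of size $s$ in $Z$ is
$$
O\big( n^{s/2 + \eps s/4} \cdot n^{-(1+\eps)s/2} \big) = O\big(n^{-\eps s/4}\big) = o(1).
$$
Summing over the at most $K$ values of $s$ and applying Markov's inequality completes the proof.
\end{proof}

\begin{proposition} \label{prop:witness}
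Let $f_0$ be a new edge of a valid reconstruction $H$. Suppose that $d = 1$, or that $d = 2$ and $f_0$ has distance at least $D$ from the border. Then there is a $d$-witness that consists of sources of new edges of $H$.
\end{proposition}

\begin{proof}
For $0 \le j \le J$, let $S_j$ be the set of all sources of those new edges that lie within distance $2j$ of $f_0$. These sets increase with $j$, and $|S_0| = 2$. Midpoints of edges lie in $\frac12 \mathbb{Z}^2$, so at most $(8J+1)^2$ edges are within distance $2J$ of $f_0$, and therefore $|S_J| \le K < (1+\delta)^J |S_0|$. Consequently, there is a $j < J$ with
$$
|S_{j+1}| \le (1+\delta)|S_j|.
$$
We claim that $S = S_{j+1}$ is a $d$-witness. It satisfies (a), as $S_0 \subseteq S \subseteq S_J$.

The two sources of a new edge are distinct, and they have the same colour because $H$ is valid. Since $S$ is a union of such pairs, every colour that appears on $S$ appears at least twice. This gives (b).

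For (c), let $e \in S_j$. Then $e$ is a source of a new edge $f$ within distance $2j$ of $f_0$, and if $d = 2$ then $f$ has distance at least $D - 2J = 3$ from the border. The sources of all new edges within distance $2$ of $f$ belong to $S$, so by Lemma \ref{lem:paths}(ii) the cluster of $S$ containing $e$ has at least $2d$ elements. Hence at most $|S|/(2d)$ clusters meet $S_j$. The number of other clusters is at most $|S \setminus S_j| \le \delta |S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, $q \ge n^{1+\eps}$]
Let $Z$ be the set of the $O(n)$ edges of $G$ within distance $2D$ of the border. By Proposition \ref{prop:unlikely}, w.h.p.\ $E_G$ contains no $2$-witness and $Z$ contains no $1$-witness. Assume that this is so, and let $H$ be any valid reconstruction.

By Proposition \ref{prop:witness} with $d = 2$, every edge of $H$ at distance at least $D$ from the border is original. So the pieces that $H$ places in the square $B = [D, n-D]^2$ have no new edges, and by Lemma \ref{lem:paths}(i) they all have the same motion $\tau$. In $G$ they therefore fill $\tau(B)$. This is an axis-parallel square of side $n - 2D$ on the board, so it contains $[2D, n-2D]^2$. A piece that has a new edge must thus come from outside $[2D, n-2D]^2$, which means that all sources of new edges belong to $Z$.

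Now Proposition \ref{prop:witness} with $d = 1$ shows that $H$ has no new edge at all. By Lemma \ref{lem:paths}(i), $H$ is trivial.
\end{proof}

We close with two remarks on the scope of the argument. First, it also proves the theorem in the model of \cite{MR}, where pieces cannot be rotated: forbidding rotations only removes reconstructions, and the exchange in Section 3 uses none. Second, the spare factor $n^{\eps}$ is what pays for the clusters that come from the outermost layer of the window. For this reason the proof does not reach the whole range $q = \omega(n)$ of \cite{Mar}, and it would be interesting to know whether that result has an equally short proof.

\end{document}
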